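\documentclass[preprint,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{result}{Result}

\begin{document}
\title{Can the diffusion DM-DE interaction model describe an inhomogeneous universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cosmological model in which dark matter (DM) diffuses in vacuum dark energy (DE), assuming neither symmetry nor small data. The field equations force the dark matter flow to be orthogonal to slices of constant mean curvature. Suppose that the slices are closed and admit no metric of positive scalar curvature, and allow any further matter that obeys the strong and dominant energy conditions. We prove that every solution existing for all future time approaches either the de Sitter state or a linearly expanding scaling state. The ratio $\rho_m/\rho_{de}$ tends to $0$ or $2$, respectively. The final cosmological constant lies between those of two homogeneous models, and both bounds can be attained. When the only matter is dust we prove a rigidity theorem, valid on any topology: volume growth faster than $\sqrt{18/19}$ of the de Sitter rate forces the matter density to be exactly homogeneous at all times. For both cold and hot dark matter the density contrast never grows. As a covariant fluid theory, the model therefore cannot form structure.
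\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model accounts for the expansion of the Universe and for the growth of its structure, but it leaves two puzzles. The cosmological constant is very small \cite{Weinberg}, and its energy density is comparable with that of matter just at the present epoch. An exchange of energy between the dark sectors is often proposed as a remedy. Relativistic diffusion \cite{Dudley} is an attractive mechanism for such an exchange, because it fixes the form of the interaction. Calogero formulated it in general relativity, for particles \cite{Cal11} and for fluids \cite{Cal12}. It was compared with data in \cite{CV,HSS}, and recently in \cite{SA,Zafari}.

Szyd{\l}owski and Stachowski \cite{SS} reduced the flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) model to a phase plane with coordinates $x=\Omega_m$ and $\delta$, the dimensionless rate of energy transfer. They presented the de Sitter state as a global attractor, identified a saddle with $\rho_m\propto\rho_{de}$, and argued that the model could solve the coincidence and fine-tuning problems. The FLRW phase portrait for every spatial curvature is due to Alho \emph{et al.} \cite{ACMS}. It also contains an open set of recollapsing solutions, so the attractor is not global. Isotropic solutions of the kinetic theory were treated in \cite{CP}.

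Less is known beyond FLRW symmetry. Bianchi and plane symmetric models were explored numerically \cite{SH}, and linear perturbations were considered in \cite{CV}. Calogero noticed that the particle current must be irrotational and that this is a severe restriction \cite{Cal11}. The closest result to ours is the theorem of Alho and Calogero \cite{AC}: a spherically symmetric ball of diffusing dust with a regular center is an FLRW model.

The aim of this paper is to determine the future of the model without any symmetry. We classify the end states on closed slices of nonpositive Yamabe invariant (Result~\ref{r:end}) and give sharp bounds on the final cosmological constant (Result~\ref{r:comp}). We then show that a dust solution with de Sitter volume growth has no density inhomogeneity at any time (Result~\ref{r:rigid}). This extends the homogeneity of the density found in \cite{AC} from spherical symmetry to arbitrary geometry, under a hypothesis on the future.

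Several of our tools are borrowed. That vacuum energy is homogeneous on the slices orthogonal to geodesic dust is known from \cite{WDW}. We combine the Raychaudhuri and Gauss equations as in Wald's no-hair theorem \cite{Wald}, with the sign of the curvature supplied by topology as in \cite{KS}. Our monotone function is an analogue of the reduced Hamiltonian of Fischer and Moncrief \cite{FM}. Bel-Robinson energy estimates in cosmology are familiar from \cite{AM}. The new ingredient is an exact identity between density and shear, which lets these tools work pointwise and for large data.

\section{Field equations for diffusion of dark matter in dark energy}

We use units $8\pi G=c=1$ and signature $(-+++)$. All fields are smooth. We write $\rho=\rho_m>0$ and $\phi=\rho_{de}$. As in \cite{Cal12,CV,AC}, the particle current is carried by the fluid. The source term $3\kappa^2J^\mu$ of \cite{SS} is then $Qu^\mu$, where $u$ is the four-velocity and $Q>0$. The equations of the model are
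\begin{gather}
G_{\mu\nu}+\phi g_{\mu\nu}=\rho u_\mu u_\nu+\tilde T_{\mu\nu},\label{einstein}\\
\nabla_\mu(\rho u^\mu u^\nu)=Qu^\nu,\qquad \nabla_\mu(Qu^\mu)=0,\qquad \nabla_\mu\tilde T^{\mu\nu}=0.\label{matter}
\end{gather}
Baryons that move with the dark matter are included in $\rho$. The tensor $\tilde T$ describes all other matter, and the model of \cite{SS} has $\tilde T=0$. Let $\mu=\tilde T(u,u)$, and let $3p$ be the trace of $\tilde T$ orthogonal to $u$. We assume only that
\begin{equation}
-\mu/3\le p\le\mu,\label{ec}
\end{equation}
which follows from the strong and dominant energy conditions.

The Bianchi identity gives $\nabla_\nu\phi=Qu_\nu$, and hence $\nabla_\mu(Qu_\nu)=\nabla_\nu(Qu_\mu)$. Let a dot denote $u^\mu\nabla_\mu$, and let $D$ be the derivative projected orthogonally to $u$. Contracting the last relation with $u^\mu$, we find
\begin{equation}
\dot u_\nu=-D_\nu\ln Q.\label{acc}
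\end{equation}
On the other hand, the first equation in (\ref{matter}) splits into $\dot u_\nu=0$ and $\dot\rho+\theta\rho=Q$, where $\theta=\nabla_\mu u^\mu$. Therefore $DQ=0$, and consequently $\nabla_{[\mu}u_{\nu]}=0$.

Let $\Sigma$ be a connected open subset of a level set of $\phi$, possibly the whole level set. It is spacelike and orthogonal to $u$. Let $[0,T)$ be the largest interval of proper time $t$ on which all flow lines starting from $\Sigma$ exist. We call the solution \emph{eternal} if $T=\infty$. Since $u_\mu$ is closed and has unit length, on $[0,T)\times\Sigma$ we have
\begin{equation}
g=-dt^2+h(t),\qquad u=\partial_t .\label{metric}
\end{equation}
The functions $\phi$ and $Q$ depend only on $t$. Conservation of the current reads $\theta=-\dot Q/Q$, so the expansion also depends only on $t$. We put $\theta=3H=3\dot a/a$ with $a(0)=1$. The volume element of $h(t)$ is then $a^3dv_0$, where $dv_0$ is that of $h(0)$. Integration gives
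\begin{equation}
Q=\gamma a^{-3},\qquad \dot\phi=-\gamma a^{-3},\qquad \rho(t,\xi)=\frac{m(\xi)+\gamma t}{a^3},\label{rho}
\end{equation}
where $\xi\in\Sigma$, $\gamma=Q(0)$, and $m$ is the initial density. A subscript $0$ will denote values at $t=0$. The variables of \cite{SS} are $x=\rho/3H^2$ and $\delta=Q/H\rho$.

The shear is defined by $\partial_th=2(Hh+\sigma)$. Let $|\sigma|^2=\sigma_{ij}\sigma^{ij}$, and let $\mathcal R$ be the scalar curvature of $h$. The Raychaudhuri and Gauss equations are
\begin{gather}
\tfrac12\rho+Z=F(t)\equiv\phi-3\dot H-3H^2,\qquad Z\equiv|\sigma|^2+\tfrac12(\mu+3p)\ge0,\label{ray}\\
3H^2=\phi+\rho+\mu+\tfrac12|\sigma|^2-\tfrac12\mathcal R.\label{gauss}
\end{gather}
The essential point is that $F$ does not depend on position.

Equation (\ref{ray}) gives $3\ddot a\le\phi a$. If $\phi$ ever reaches zero, then $\phi\le-\epsilon<0$ from some later time on. By Sturm comparison, $a$ would vanish within a further time $\pi\sqrt{3/\epsilon}$, so $T<\infty$. Thus an eternal solution has $\phi>0$ and
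\begin{equation}
\Lambda\equiv\lim_{t\to\infty}\phi\ge0 .
\end{equation}

\begin{result}\label{r:local}
Every solution has the form (\ref{metric})--(\ref{gauss}). The ratio $(m(\xi_1)+\gamma t)/(m(\xi_2)+\gamma t)$ of the densities on two flow lines moves monotonically toward $1$. If $p\ge0$, then $\rho+\mu\le2\phi-6\ddot a/a$ at every point.
\end{result}

During accelerated expansion, therefore, no region can be denser than $2\rho_{de}$. Moreover, for $\tilde T=0$ the linearization of (\ref{ray}) about an FLRW model is $D\rho=0$, so there is no linear density mode. The growing perturbations of \cite{CV} are computed from their Eqs.~(2.45). That system does not contain the linearized conservation of the current, their Eq.~(2.41), which is the origin of the constraint.

Because of this constraint the equations are overdetermined, and we do not claim existence for general data. Our results apply to every solution that exists. The class considered does contain inhomogeneous metrics. To see this, take a flat FLRW solution with radiation and make a small, compactly supported change of $h(t)$ that preserves its determinant. Keep $\rho,\phi,Q$, and define $\tilde T$ by (\ref{einstein}). Then (\ref{matter}) and (\ref{ec}) still hold.

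\section{Diffusion cosmology without symmetry}

In this section $\Sigma$ is closed and admits no metric of positive scalar curvature. Equivalently, its Yamabe invariant satisfies $Y\le0$. Examples are the torus and all closed hyperbolic manifolds \cite{SYGL}. Recall that $Y$ is the supremum over metrics of
\[
\inf_{f\neq0}\ \|f\|_{L^6}^{-2}\int\left(8|Df|^2+\mathcal Rf^2\right).
\]
Every metric on $\Sigma$ has $\min\mathcal R\le0$. If its volume is $V$, H\"older's inequality bounds the infimum from below by $V^{2/3}\min\mathcal R$. Since $V=V_0a^3$, we obtain
\begin{equation}
\min_\Sigma\mathcal R\le-6k_*a^{-2},\qquad k_*\equiv-\tfrac16YV_0^{-2/3}\ge0.\label{yam}
\end{equation}

Let $m$ attain its minimum $m_*$ at $\xi_*$, and let $\rho_*$ and $Z_*$ be the values of $\rho$ and $Z$ there. By (\ref{rho}) and (\ref{ray}), $\rho_*=\min_\Sigma\rho$ and $Z_*=\max_\Sigma Z$ at all times. We define an effective curvature $K(t)$ by the Friedmann equation
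\begin{equation}
3H^2=\phi+\rho_*+3Ka^{-2}.\label{friedmann}
\end{equation}
Differentiating, and using (\ref{ray}) together with $\dot\phi+\dot\rho_*=-3H\rho_*$, we get
\begin{equation}
\dot K=-\tfrac23Ha^2Z_*.\label{Kdot}
\end{equation}

Now evaluate (\ref{ray}) and (\ref{gauss}) at a point where $\mathcal R$ is smallest. By (\ref{ec}) and (\ref{yam}),
\begin{align*}
Z_*&=\tfrac12(\rho-\rho_*)+Z\le2\left(\rho-\rho_*+\mu+\tfrac12|\sigma|^2\right)\\
&=6Ka^{-2}+\mathcal R\le6(K-k_*)a^{-2}.
\end{align*}
In particular $K\ge k_*\ge0$, so $H$ cannot vanish while $\phi>0$. An eternal solution has $H>0$, since $H<0$ would give $\dot\phi\le-\gamma$ for all time. It also has $a\to\infty$, because $\gamma\int_0^\infty a^{-3}dt\le\phi_0$.

While $\phi>0$ and $H>0$ we may use the time $\tau=\ln a$, with a prime denoting $d/d\tau$. Equation (\ref{Kdot}) and the bound on $Z_*$ give $-4(K-k_*)\le K'\le0$. Hence
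\begin{equation}
K_-\equiv k_*+(K_0-k_*)a^{-4}\le K\le K_0\equiv K_+,\qquad |\sigma|^2\le6K_0a^{-2}.\label{Kbounds}
\end{equation}
On the same interval $3H\ge\sqrt{3\phi}$, and therefore
\begin{equation}
\frac{d}{dt}\left(\phi^{3/2}-\tfrac{\sqrt3}{2}Q\right)=\tfrac{\sqrt3}{2}Q\left(3H-\sqrt{3\phi}\right)\ge0.\label{mono}
\end{equation}

Consider first an eternal solution with $\Lambda>0$, and put $H_\Lambda=\sqrt{\Lambda/3}$. Since $H\ge H_\Lambda$, we have $t\le\tau/H_\Lambda$ and $\phi-\Lambda\le\gamma a^{-3}/3H_\Lambda$. Thus $\rho=O(\tau a^{-3})$, and (\ref{friedmann}) gives $H=H_\Lambda+O(a^{-2})$. By (\ref{Kbounds}), $\max_\Sigma|\sigma|$ is integrable in time. Since $\partial_t(a^{-2}h)=2a^{-2}\sigma$, the metric $a^{-2}h$ converges uniformly to a continuous Riemannian metric. Finally, $x\to0$ and $\delta=\gamma/[H(m+\gamma t)]\to0$.

Consider next an eternal solution with $\Lambda=0$. Put $P=\dot a$, $A=a^2\rho_*$ and $L=a^2\phi$. Then
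\begin{equation}
3P^2=A+L+3K,\qquad A'=-A+\gamma/P .
\end{equation}
The function differentiated in (\ref{mono}) is nondecreasing and tends to zero, so it is nonpositive. This means that $L\le(\sqrt3\gamma/2)^{2/3}$. Also $A'\le-A+\gamma\sqrt{3/A}$, so $A$ is bounded. Hence $P\le C$ for some constant $C$. It follows that $\liminf A\ge\gamma/C$, and so $\liminf P>0$.

Let $P_-$ and $P_+$ be the lower and upper limits of $P$, and let $K_\infty\in[k_*,K_0]$ be the limit of the monotone function $K$. We have
\begin{equation}
A=m_*e^{-\tau}+\gamma\int_0^\tau\frac{e^{-(\tau-s)}}{P(s)}\,ds,\qquad
L=\gamma\int_\tau^\infty\frac{e^{-2(s-\tau)}}{P(s)}\,ds,\label{AL}
\end{equation}
where the second formula uses $\Lambda=0$. Taking upper and lower limits gives
\[
P_+^2\le K_\infty+\frac{\gamma}{2P_-},\qquad P_-^2\ge K_\infty+\frac{\gamma}{2P_+}.
\]
Multiply the first inequality by $P_-$ and the second by $P_+$, and subtract. The result is $(P_+P_-+K_\infty)(P_+-P_-)\le0$. Hence $P$ converges to the positive root $v$ of
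\begin{equation}
v^3-K_\infty v=\gamma/2.\label{cubic}
\end{equation}
By (\ref{AL}), $A\to\gamma/v$ and $L\to\gamma/2v$. By (\ref{rho}), $\rho/\rho_*\to1$ uniformly. This determines the limits of $x$, $\delta$ and $\rho/\phi$. Lastly, $K'=-\frac23P^2Z_*/H^2$, so $Z_*/H^2$ is integrable in $\tau$.

\begin{result}\label{r:end}
Let $\Sigma$ be closed with $Y\le0$, and assume (\ref{ec}). Every eternal solution expands for all time and approaches exactly one of the two end states in Table~\ref{table}.
\end{result}

\begin{table}
\caption{End states of eternal solutions without symmetry. All limits are uniform on $\Sigma$, and $v$ is given by (\ref{cubic}). For $K_\infty=0$ the scaling state is the saddle of \cite{SS}. In general it has the parameters of a self-similar solution of \cite{ACMS}.}
\label{table}
\begin{center}
\begin{tabular}{lll}\hline
 & de Sitter state & scaling state\\ \hline\hline
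$\Lambda$ & positive & zero\\
expansion & $H=\sqrt{\Lambda/3}+O(a^{-2})$\qquad\qquad & $\dot a\to v$\\
limit of $(x,\delta)$ & $(0,0)$ & $\left(\frac23(1-K_\infty/v^2),\,1\right)$\\
limit of $\rho_m/\rho_{de}$\qquad & $0$ & $2$\\
shear & $|\sigma|=O(a^{-1})$ & $\int^\infty\max_\Sigma|\sigma|^2H^{-2}\,d\tau<\infty$\\ \hline
\end{tabular}
\end{center}
\end{table}

We now ask what the initial data tell us about the end state. The variables $U=\phi+\rho_*$ and $M=a^3\rho_*$ satisfy
\begin{equation}
U'=-3Me^{-3\tau},\qquad M'=\gamma/H,\qquad H^2=U/3+K(\tau)e^{-2\tau}.\label{reduced}
\end{equation}
For any prescribed continuous $K\ge0$ this is a closed system. Its solution continues as long as $\phi=U-Me^{-3\tau}$ is positive, because then $3H^2\ge m_*e^{-3\tau}$. Define $\Lambda[K]=\lim\phi$ if $\phi$ stays positive, and $\Lambda[K]=-\infty$ otherwise.

Take two solutions of (\ref{reduced}) with the same $\gamma$ and $m_*$, with $K_1\le K_2$ and $\phi_1(0)\le\phi_2(0)$. The differences $\Delta U=U_2-U_1$ and $\Delta M=M_1-M_2$ obey
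\[
\Delta U'=3e^{-3\tau}\Delta M,\qquad
\Delta M'=\gamma\,\frac{\Delta U/3+(K_2-K_1)e^{-2\tau}}{H_1H_2(H_1+H_2)} .
\]
This is a linear system with nonnegative coefficients, source and initial data. Picard iteration shows that $\Delta U,\Delta M\ge0$, and so $H_2\ge H_1$. Therefore, while both $\phi_1$ and $\phi_2$ are positive,
\begin{equation}
(\phi_2-\phi_1)'=\gamma e^{-3\tau}\left(H_1^{-1}-H_2^{-1}\right)\ge0.\label{order}
\end{equation}
We apply this to the pairs $(K_-,K)$ and $(K,K_+)$ of (\ref{Kbounds}). The three models have the same $\gamma$, $m_*$, $\phi_0$ and $H_0$.

\begin{result}\label{r:comp}
Let $\Sigma$ be closed with $Y\le0$, assume (\ref{ec}), and let $\phi_0,H_0>0$. If $\Lambda[K_-]\ge0$, then $\phi>0$ and $H>0$ throughout $[0,T)$. If $\Lambda[K_+]=-\infty$, then $T<\infty$. Every eternal solution satisfies
\[
\Lambda[K_-]\le\Lambda\le\Lambda[K_+].
\]
\end{result}

Neither bound can be improved in general. Bianchi I dust models on the torus have $k_*=0$ and $3Ka^{-2}=\frac12|\sigma|^2\propto a^{-6}$, so that $K=K_-$. Open FLRW dust models on closed hyperbolic manifolds have $K=K_+$.

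Equation (\ref{mono}) also gives an explicit criterion. With $\Omega_{de}=\phi/3H^2$, we have throughout $[0,T)$
\begin{equation}
\phi\ge\phi_0\left(1-\frac{\delta x}{2\Omega_{de}^{3/2}}\bigg|_{t=0}\right)^{2/3},\label{explicit}
\end{equation}
provided the bracket is positive. The product $\delta x=Q/3H^3$ does not depend on position. The 95\% ranges quoted in \cite{SS} are $x\le0.3624$ and $\delta\le0.0364$, with $\Omega_{de}\ge0.6376$. For such values (\ref{explicit}) gives $\phi>0.99\,\phi_0$. So no inhomogeneity or anisotropy can make such a universe recollapse, and if it is eternal it ends in the de Sitter state.

These results bear on both puzzles. The observed ratio $\rho_m/\rho_{de}\approx0.46$ is neither of the two possible limits, so it can only be a transient. As for fine tuning, fix $\gamma$, $m_*$ and the function $K$, as in an FLRW family of given curvature. By (\ref{order}), raising $\phi_0$ raises a nonnegative $\Lambda$ by at least the same amount. Hence at most one value of $\phi_0$ leads to the scaling state. Moreover, the values leading to $0\le\Lambda\le\epsilon$ lie in an interval of length $\epsilon$. The required tuning is at least as severe as without diffusion.

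\section{Rigidity of diffusion cosmology with dust}

We now put $\tilde T=0$ and drop every assumption on topology. In particular, $\Sigma$ may be an arbitrarily small comoving region. We consider an eternal solution and assume that
\begin{equation}
\ell\equiv\liminf_{t\to\infty}\frac{\ln a}{t}>\sqrt{\frac{18}{19}}\,\sqrt{\frac\Lambda3}.\label{growth}
\end{equation}
Equations (\ref{rho}) and (\ref{ray}) give, for any two points,
\begin{equation}
2a^3\left[|\sigma|^2(t,\xi)-|\sigma|^2(t,\xi')\right]=m(\xi')-m(\xi).\label{key}
\end{equation}
A density inhomogeneity must thus be balanced by a squared shear of order $a^{-3}$. We shall show that the Bianchi equations make the shear decay faster than this.

We first need a rough bound. By (\ref{ray}), $|\sigma|\le\sqrt F$ everywhere and $\dot H\le\phi_0/3-H^2$. The second inequality implies $H\ge-\sqrt{\phi_0/3}$, since otherwise $H$ would diverge in finite time. Integrating the definition of $F$ and using the Cauchy-Schwarz inequality, we find
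\[
\int_0^tF\,dt\le\int_0^t\phi\,dt+C-\frac{3(\ln a)^2}{t}.
\]
Here and below $C$ denotes constants independent of $t$. It follows that $3\ell^2\le\Lambda$, so that $\Lambda>0$, and that
\[
I(t)\equiv\int_0^t\sqrt F\,dt\le\left(\sqrt{\Lambda-3\ell^2}+o(1)\right)t .
\]
Condition (\ref{growth}) is equivalent to $\sqrt{6(\Lambda-3\ell^2)}<\ell$. Hence there is an $\epsilon>0$ such that
\begin{equation}
a^{-1}e^{\sqrt6\,I}\le Ce^{-\epsilon t}.\label{decay}
\end{equation}

The total source in (\ref{einstein}) is a perfect fluid with density $\rho+\phi$ and pressure $-\phi$. Its flow is geodesic and irrotational. Let $E$ and $B$ be the electric and magnetic parts of the Weyl tensor. For such a fluid the Ricci and Bianchi identities give \cite{EvE}
\begin{align*}
\dot\sigma_{ij}+2H\sigma_{ij}&=-\sigma_{k\langle i}\sigma_{j\rangle}{}^k-E_{ij},\\
\dot E_{ij}+3HE_{ij}-\operatorname{curl}B_{ij}&=3\sigma_{k\langle i}E_{j\rangle}{}^k-\tfrac12\rho\,\sigma_{ij},\\
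\dot B_{ij}+3HB_{ij}+\operatorname{curl}E_{ij}&=3\sigma_{k\langle i}B_{j\rangle}{}^k .
\end{align*}
Angle brackets denote the symmetric trace-free part, and $\operatorname{curl}E_{ij}=\varepsilon_{kl(i}D^kE_{j)}{}^l$.

Put $W=|E|^2+|B|^2$ and $S_i=\varepsilon_{ijk}B^{jl}E^k{}_l$. Then
\[
D^iS_i=E\cdot\operatorname{curl}B-B\cdot\operatorname{curl}E,\qquad |S|\le\sqrt2\,|E||B|\le W.
\]
A symmetric trace-free $3\times3$ matrix $X$ satisfies $\operatorname{tr}X^4=|X|^4/2$. The trace-free part of $X^2$ therefore has norm $|X|^2/\sqrt6$, and $|\operatorname{tr}(\sigma X^2)|\le\sqrt{F/6}\,|X|^2$. Contracting the three equations with $\sigma$, $E$ and $B$, we obtain
\begin{align}
\partial_t(a^6W)&\le2a^6D^iS_i+\sqrt{6F}\,a^6W+\rho a^6|\sigma||E|,\label{W}\\
\partial_t(a^4|\sigma|^2)&\le\sqrt{6F}\,a^4|\sigma|^2+2a^4|\sigma||E|.\label{s}
\end{align}

Next we localize. Fix $\xi_0\in\Sigma$, and let $d$ be the distance from $\xi_0$ in the metric $h(0)$. Choose $r>0$ so small that the ball $\{d\le3r\}$ is compact and lies within the injectivity radius. Since $\partial_t(a^{-2}h)=2a^{-2}\sigma$, we have $h(t)\ge a^2e^{-2I}h(0)$. Hence
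\[
|Dd|_{h(t)}\le\omega(t)\equiv a^{-1}e^{I},
\]
and $\omega$ is integrable by (\ref{decay}). Choose $t_1$ with $2\int_{t_1}^\infty\omega\,dt\le r$. Let $\chi_0$ be a smooth nonincreasing function equal to $1$ below $2r$ and to $0$ above $3r$. For $t\ge t_1$ define
\[
\chi=\chi_0\Big(d+2\int_{t_1}^t\omega\,dt\Big).
\]
This function is supported in $\{d\le3r\}$, equals $1$ on $\mathcal B=\{d\le r\}$, and satisfies $\partial_t\chi+2|D\chi|\le0$.

Consider the energy
\begin{equation}
\mathcal E(t)=\int\chi\left(a^6W+a^4|\sigma|^2\right)dv_0 .
\end{equation}
The volume element of $h(t)$ is a spatially constant multiple of $dv_0$, so the divergence in (\ref{W}) can be integrated by parts. The resulting term is at most $2\int a^6W|D\chi|\,dv_0$, and it is absorbed by the term containing $\partial_t\chi$. For the mixed terms we use $2a^5|\sigma||E|\le a^6W+a^4|\sigma|^2$. With $\bar m$ the maximum of $m$ on $\{d\le3r\}$, this gives
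\begin{equation}
\dot{\mathcal E}\le\left(\sqrt{6F}+\frac{\bar m+\gamma t}{2a^2}+\frac1a\right)\mathcal E .
\end{equation}
The last two coefficients are integrable by (\ref{decay}), and $\mathcal E(t_1)$ is finite. Gr\"onwall's inequality yields
\begin{equation}
\int_{\mathcal B}|\sigma|^2dv_0\le Ca^{-4}e^{\sqrt6\,I}\le Ca^{-3}e^{-\epsilon t}.\label{shear}
\end{equation}

Now take $\xi'$ in (\ref{key}) to be a point where $m$ is largest on $\mathcal B$, and integrate over $\xi$. We get
\[
0\le\int_{\mathcal B}\Big(\max_{\mathcal B}m-m\Big)dv_0\le2a^3\int_{\mathcal B}|\sigma|^2dv_0\le Ce^{-\epsilon t}.
\]
The first integral does not depend on $t$, so it vanishes and $m$ is constant on $\mathcal B$. Since $\xi_0$ was arbitrary and $\Sigma$ is connected, $m$ is constant on $\Sigma$. By (\ref{ray}) and (\ref{gauss}), $|\sigma|^2$ and $\mathcal R$ then depend only on $t$.

Estimate (\ref{shear}) is now a pointwise bound. It shows that $F=\rho/2+|\sigma|^2$ decays exponentially, so $I$ is bounded. Returning to (\ref{shear}), we find $|\sigma|=O(a^{-2})$. Finally, $\dot H+H^2=(\phi-F)/3\to\Lambda/3$. As $\ell>0$, the function $H$ is positive at arbitrarily late times. The Riccati equation then keeps it positive and drives it to $\sqrt{\Lambda/3}$.

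\begin{result}\label{r:rigid}
Let $\tilde T=0$, and let $\Sigma$ be connected but otherwise arbitrary. If an eternal solution satisfies (\ref{growth}), then $\rho$, $|\sigma|$ and $\mathcal R$ are exactly constant on every slice $t\ge0$. Moreover, $H\to\sqrt{\Lambda/3}$ and $|\sigma|=O(a^{-2})$.
\end{result}

Condition (\ref{growth}) holds in the de Sitter state of Result~\ref{r:end}. We can therefore combine the two results. On a closed slice with $Y\le0$, an expanding dust solution with $\phi_0>0$ and $\delta x<2\Omega_{de}^{3/2}$ at $t=0$ can be eternal only if its density is exactly uniform. This covers the whole observationally allowed range of \cite{SS}.

\section{Diffusion cosmology with hot dark matter}

Ref.~\cite{SS} also considers dark matter with pressure $\tilde w\rho$, in particular $\tilde w=1/3$. The flow is then no longer geodesic, and one might hope that this restores the growth of structure. Let $0\le\tilde w<1$, let $\rho$ be the density of the diffusing fluid, and keep the dark energy of vacuum type.

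The relations $\nabla_\nu\phi=Qu_\nu$, $\theta=-\dot Q/Q$ and (\ref{acc}) are unchanged. The fluid equations become
\[
\dot\rho+(1+\tilde w)\theta\rho=Q,\qquad (1+\tilde w)\rho\,\dot u_\nu=-\tilde wD_\nu\rho .
\]
We label the slices orthogonal to $u$ by $s=\phi_0-\phi$, so that $\dot s=Q$, and use comoving coordinates $\xi$. The second fluid equation and (\ref{acc}) give $Q^{1+\tilde w}=b(s)\rho^{\tilde w}$ for some positive function $b$. The first fluid equation then reads
\[
\partial_s\rho=1+(1+\tilde w)\rho\,\partial_s\ln Q=1+\tilde w\,\partial_s\rho+\rho\,\frac{d\ln b}{ds}.
\]
This is a linear equation whose coefficients do not depend on $\xi$. With $\psi=[b(s)/b(0)]^{-1/(1-\tilde w)}$, its solution is
\begin{equation}
\rho(s,\xi)=\frac{m(\xi)+\Psi(s)}{\psi(s)},\qquad \Psi(s)=\frac{1}{1-\tilde w}\int_0^s\psi\,ds .
\end{equation}
The function $\Psi$ is increasing, which gives the following statement.

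\begin{result}\label{r:hot}
Let $0\le\tilde w<1$, with any other conserved matter present. On the slices of constant $\rho_{de}$, the ratio of the dark matter densities on any two flow lines moves monotonically toward $1$.
\end{result}

\section{Conclusion}

The late-time picture of the diffusion model, previously established for FLRW metrics, holds without symmetry on closed slices of nonpositive Yamabe invariant. Eternal solutions end in the de Sitter state or in the scaling state, and two homogeneous models bound the final cosmological constant. Neither end state has the observed ratio of matter to dark energy, and diffusion does not widen the range of initial vacuum energies that leads to a small $\Lambda$.

The answer to the question in the title is negative. Conservation of the diffusion current removes gravitational instability for both cold and hot dark matter. For dust, a de Sitter future excludes even an arbitrarily small inhomogeneity of the density.

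Some questions remain open. We have not shown that the metric in Result~\ref{r:rigid} is locally homogeneous, nor that the density is exactly uniform in the scaling state. We have not described how solutions with $T<\infty$ end. Our arguments concern the fluid equations with vacuum dark energy. They do not cover the kinetic theory, dark energy with $w\ne-1$, or other covariant theories with the same background equations. A background fit of the model can describe a universe with galaxies only if it is attached to a different theory of this kind.

\end{document}
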